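\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathfrak X}
\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathrm U}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\gau}{\mathfrak{gau}}
\newcommand{\hH}{\hat H}
\newcommand{\hh}{\hat{\mathfrak h}}
\newcommand{\contr}{\mathbin{\lrcorner}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Equivariant circle bundles as momenta of automorphism groups}
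\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diez and Ratiu showed that the volume-preserving automorphisms of a principal
bundle act on the sections of an associated symplectic fiber bundle with a
group-valued momentum map. We give a short proof. The dual of the automorphism
group is identified with the group of equivariant circle bundles with invariant
connection on the total space, and the momentum map becomes minus the pull-back
of the prequantum bundle of the fiber. The momentum relation then follows from
Cartan's formula, and equivariance is the functoriality of pull-back. The
formulas of Diez and Ratiu are read off from this map by choosing a connection.
Over a symplectic base, we show by an example that the equivariance they assert
can fail, and we compute the defect.
\end{abstract}

\tableofcontents

\section{Introduction}

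Momentum maps were devised to record the conservation laws of mechanical
systems, but some of their best known uses lie in differential geometry. The
curvature of a connection over a surface is a momentum map, by the work of
Atiyah and Bott \cite{AB}. So is the scalar curvature of a K\"ahler metric, by
the work of Fujiki \cite{Fu} and Donaldson \cite{Do97}. Donaldson
\cite{Do99,Do03} went on to study volume-preserving diffeomorphisms acting on
maps into a symplectic manifold and on sections of a symplectic fiber bundle;
see \cite{KMV,Tr} for later accounts. In that setting a classical momentum map
requires cohomological hypotheses or the passage to an exact subgroup. Diez and
Ratiu \cite{DR} removed these restrictions by letting the momentum map take
values in a group of Cheeger--Simons differential characters. Their main theorem
\cite[\S3.2.3]{DR} gives this map for the group \(\Aut_\mu(P)\) of automorphisms
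of a principal \(G\)-bundle \(P\to M\) that preserve a volume form \(\mu\) on
the base. A companion theorem \cite[\S3.2.4]{DR} treats a symplectic base.
\medskip

\emph{The aim of this paper is to derive these results from a single formula in
which no connection on \(P\) appears.}
Let \((N,\omega)\) be a symplectic \(G\)-manifold with an equivariant prequantum
bundle \(L\). A section of \(P\times_G N\) is an equivariant map
\(\phi:P\to N\), so \(\phi^*L\) is an equivariant circle bundle with invariant
connection over \(P\). Such bundles form an Abelian group dual to
\(\Aut_\mu(P)\), and the formula is
\begin{equation}\label{eq:intro}
  \J(\phi)=-[\phi^*L].
\end{equation}
Indeed, moving \(\phi\) in a direction \(Z\) changes the connection of
\(\phi^*L\) by the \(1\)-form \(\omega(Z,T\phi\,\cdot\,)\), while an
infinitesimal automorphism \(Y\) moves \(\phi\) in the direction \(-T\phi(Y)\).
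Inserting \(Y\) into that \(1\)-form gives the momentum relation.

The proof in \cite{DR} splits \(Y\) into vertical and horizontal parts and
computes the two contributions separately. For this it extends the fiberwise
symplectic structure to a \(2\)-form on \(P\times_GN\) and develops a hat
calculus for fiber bundles. The two parts are then joined by general results on
group extensions, which are also used to show that the answer for
diffeomorphisms is independent of the splitting. None of these steps is needed
here. Our proof rests on two short lemmas, Lemmas~\ref{lem:descent}
and~\ref{lem:variation}. Moreover, equivariance, for which \cite{DR} gives no
argument, is visible in~\eqref{eq:intro}.

The ingredients have a history. For a trivial group \(G\), formula
\eqref{eq:intro} is in \cite{DR}, and for an exact \(\omega\) it goes back to
Marsden and Weinstein \cite{MW}; see also \cite{GV}. The closest precursor of our
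point of view is the work of Gay-Balmaz, Tronci and Vizman \cite[\S5]{GTV}, who
use equivariant maps on \(P\) to obtain a classical momentum map for
\(\Aut_\mu(P)\) when the target is exact. The descent of equivariant circle
bundles with connection, which underlies Lemma~\ref{lem:descent}, is known; see
\cite[\S5]{Go} and \cite{LM}. Lemma~\ref{lem:variation} is an equivariant form
of the homotopy formula for differential characters \cite{BB}, whose ordinary
form is also used in \cite{DR}. We prove both lemmas directly. What we add is the
use of equivariant circle bundles on \(P\) as the dual group.

We recover the volume-preserving theorem in full, without the hypothesis in
\cite{DR} that every volume-preserving diffeomorphism lifts to \(P\).
Remark~\ref{rem:reading} explains two conventions that its statement requires.
We also recover the symplectic theorem, except for its equivariance clause. That
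clause is false in general: in Example~\ref{ex:torus}, no action on the target
makes the momentum map equivariant. We replace it by an exact formula for the
defect.

\paragraph*{Structure of the paper}
Section~\ref{sec:dual} recalls group-valued momentum maps and constructs the
dual group of \(\Aut_\mu(P)\). Section~\ref{sec:sections} proves
\eqref{eq:intro} and deduces the two theorems. Appendix~\ref{app:conv} lists the
conventions and the standard facts we use. Appendix~\ref{app:adjoint} is a
supplement: it shows that an adjoint operator, whose existence the statements in
\cite{DR} presuppose, always exists.

\section{Group-Valued Momentum Maps}\label{sec:dual}

Throughout, \(\pi:P\to M\) is a finite-dimensional principal \(G\)-bundle over a
closed manifold with volume form \(\mu\). The Lie group \(G\) need not be
compact or connected. We write \(\hH^k(M)\) for the group of differential
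characters of degree \(k\), \(\hh^k(M)=\Omega^{k-1}(M)/d\Omega^{k-2}(M)\) for its
Lie algebra, and \(\iota:\hh^k(M)\to\hH^k(M)\) for the natural homomorphism.

\subsection{Dual pairs and restriction}

Let a Lie group \(K\) act on a weak symplectic manifold \((\F,\Omega)\). Let
\(K^*\) be an Abelian Lie group whose Lie algebra is weakly non-degenerately
paired with \(\mathfrak k\) by \(\kappa\). Following \cite{DR}, a smooth map
\(\J:\F\to K^*\) is a \emph{momentum map} if its logarithmic derivative
\(\delta\J\) satisfies
\begin{equation}\label{eq:momentum}
  Y^*\contr\Omega+\kappa(Y,\delta\J)=0,\qquad Y\in\mathfrak k .
\end{equation}
If \(R:K^*\to H^*\) is a smooth homomorphism with derivative \(R'\), then
\(\delta(R\circ\J)=R'\circ\delta\J\). This gives the \emph{restriction rule}: if
\(H\) acts through a homomorphism \(\chi:H\to K\) and \(R'\) is adjoint to
\(\chi'\), then \(R\circ\J\) is a momentum map for \(H\).

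Let \(\gau(P)\) and \(\gau(P)^*\) be the spaces of equivariant maps from \(P\)
to \(\g\) and to \(\g^*\), and let \(\X_\mu(M)\) be the space of divergence-free
vector fields. We use the non-degenerate pairings
\[
  \pair{\xi}{\rho}_{\Ad}=\int_M\pair{\rho}{\xi}\,\mu,
  \qquad
  \kappa_\mu(X,[\beta])=\int_M\beta(X)\,\mu
\]
of \(\gau(P)\) with \(\gau(P)^*\) and of \(\X_\mu(M)\) with \(\hh^2(M)\).

\subsection{The dual group of the automorphism group}

For an automorphism \(\psi\) of \(P\), let \(\check\psi\) be the induced
diffeomorphism of \(M\). The group \(\Aut_\mu(P)\) consists of those \(\psi\)
with \(\check\psi^*\mu=\mu\). Its Lie algebra \(\aut_\mu(P)\) consists of the
\(G\)-invariant vector fields \(Y\) on \(P\) whose projection \(\check Y\) lies
in \(\X_\mu(M)\).

Consider principal circle bundles \(E\to P\) equipped with a lift of the
\(G\)-action that commutes with \(\U(1)\), and with a \(G\)-invariant connection
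\(\theta\). Their isomorphism classes form an Abelian group \(\hH^2_G(P)\) under
the tensor product. There are homomorphisms
\[
  \pi^*:\hH^2(M)\to\hH^2_G(P),\qquad \iota:\Omega^1(P)^G\to\hH^2_G(P),
\]
where \(\iota(\alpha)\) is the trivial bundle with connection \(dz+\alpha\).
Thus \([E,\theta]+\iota(\alpha)=[E,\theta+\alpha]\) and
\(\iota(\pi^*\beta)=\pi^*\iota(\beta)\). For \(A\in\g\), the function
\(\theta(A^*)\) on \(E\) is constant on the circle fibers. It therefore defines
\(\rho_\theta\in\gau(P)^*\) by \(\pair{\rho_\theta}{A}=\theta(A^*)\).

\begin{lemma}\label{lem:descent}
For every connection \(\Gamma\in\Omega^1(P,\g)\), the homomorphism
\[
  \gau(P)^*\times\hH^2(M)\to\hH^2_G(P),\qquad
  (\rho,h)\mapsto\iota\pair{\rho}{\Gamma}+\pi^*h
\]
is bijective, with inverse
\([E,\theta]\mapsto\bigl(\rho_\theta,\,[E/G,\ \theta-\pair{\rho_\theta}{\Gamma}]\bigr)\).
\end{lemma}

\begin{proof}
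The quotient \(E/G\) is a circle bundle over \(M\), equal to \(s^*E\) over the
domain of any local section \(s\) of \(P\), and \(E\) is equivariantly
isomorphic to \(\pi^*(E/G)\). The connection
\(\theta-\pair{\rho_\theta}{\Gamma}\) is invariant and vanishes on every
\(A^*\), so it descends to \(E/G\). Hence the displayed pair is a preimage of
\([E,\theta]\). Conversely, applied to \(\pi^*E_0\) with connection
\(\pi^*\theta_0+\pair{\rho}{\Gamma}\), this construction returns \(\rho\) and
\((E_0,\theta_0)\).
\end{proof}

We call \((\rho,h)\) the \emph{\(\Gamma\)-coordinates} of a class, and use them
to make \(\hH^2_G(P)\) a Fr\'echet Lie group. An invariant \(1\)-form decomposes
uniquely as \(\alpha=\pair{\alpha^v}{\Gamma}+\pi^*\alpha^h\) with
\(\alpha^v\in\gau(P)^*\) and \(\alpha^h\in\Omega^1(M)\). The coordinates of
\(\iota(\alpha)\) are \((\alpha^v,\iota(\alpha^h))\). Hence \(\iota\) induces a
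local diffeomorphism from \(\Omega^1(P)^G/\pi^*d\Omega^0(M)\) to \(\hH^2_G(P)\).
This identifies the Lie algebra and shows that the smooth structure is
independent of \(\Gamma\).

For \(Y\in\aut_\mu(P)\), the function \(\alpha(Y)\) descends to \(M\), and we
set
\begin{equation}\label{eq:pairing}
  \kappa(Y,[\alpha]):=\int_M\alpha(Y)\,\mu
  =\pair{\Gamma(Y)}{\alpha^v}_{\Ad}+\kappa_\mu(\check Y,[\alpha^h]).
\end{equation}
The right-hand side is the pairing used in \cite{DR}. It is non-degenerate
because \(Y\mapsto(\Gamma(Y),\check Y)\) is a bijection onto
\(\gau(P)\times\X_\mu(M)\).

Finally, \(\Aut_\mu(P)\) acts on \(\hH^2_G(P)\) by \(\psi_*=(\psi^{-1})^*\).
This action integrates the coadjoint action, since
\(\kappa(\psi_*Y,[\psi_*\alpha])=\kappa(Y,[\alpha])\). Applying \(\psi_*\) to
\(\iota\pair{\rho}{\Gamma}+\pi^*h\) gives its expression in
\(\Gamma\)-coordinates:
\begin{equation}\label{eq:action}
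  \psi\cdot(\rho,h)=\bigl(\psi_*\rho,\ \check\psi_*h+\iota(c_{\psi,\rho})\bigr),
  \qquad
  c_{\psi,\rho}:=\pair{\psi_*\rho}{\psi_*\Gamma-\Gamma}\in\Omega^1(M).
\end{equation}

\section{The Space of Sections of a Symplectic Fiber Bundle}\label{sec:sections}

\subsection{Symplectic form}

Let \((N,\omega)\) be a finite-dimensional symplectic manifold on which \(G\)
acts symplectically from the left. We identify the Fr\'echet manifold \(\F\) of
sections of \(P\times_GN\) with the space of maps \(\phi:P\to N\) satisfying
\(\phi(pg)=g^{-1}\phi(p)\). Tangent vectors at \(\phi\) are equivariant vector
fields along \(\phi\). For two of them, \(\omega(Z_1,Z_2)\) is a function on
\(M\), and we put
\begin{equation}\label{eq:Omega}
  \Omega_\phi(Z_1,Z_2)=\int_M\omega(Z_1,Z_2)\,\mu .
\end{equation}
This is the form written \(\mu\mathbin{\hat*}\omega\) in \cite{DR}. The action
of \(\Aut_\mu(P)\) on sections and its generators are
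\begin{equation}\label{eq:generator}
  \psi\cdot\phi=\phi\circ\psi^{-1},\qquad Y^*_\phi=-T\phi(Y).
\end{equation}

\begin{prop}\label{prop:symplectic}
\(\Omega\) is an \(\Aut_\mu(P)\)-invariant weak symplectic form on \(\F\).
\end{prop}

\begin{proof}
We use the familiar observation that \(\Omega\) is an average of closed forms;
compare \cite[\S2]{KMV}. In a standard chart (Appendix~\ref{app:conv}), elements
of \(\F\) are sections \(Z\) of a vector bundle \(V\to M\), and
\[
  \Omega_Z(Z_1,Z_2)=\int_M(\omega_m)_{Z(m)}\bigl(Z_1(m),Z_2(m)\bigr)\,\mu(m),
\]
where \(\omega_m\) is a symplectic form on \(V_m\) depending smoothly on \(m\).
Differentiation under the integral shows that \(\Omega\) is smooth and closed.
If \(Z_1(m)\neq0\), choose \(Z_2\) with \(\omega(Z_1,Z_2)>0\) near \(m\) and
multiply it by a bump function. Then \(\Omega(Z_1,Z_2)>0\). An automorphism
\(\psi\) composes the function \(\omega(Z_1,Z_2)\) with \(\check\psi^{-1}\),
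which preserves its integral.
\end{proof}

\subsection{Action of the automorphism group}

Assume now that the Hamiltonian \(G\)-manifold \((N,\omega,J)\) has a
\emph{\(G\)-equivariant prequantization}. This is an equivariant principal
circle bundle \(L\to N\) with an invariant connection \(\vartheta\) such that
\begin{equation}\label{eq:prequantum}
  d\vartheta=\omega,\qquad \vartheta(A^*)=\pair{J}{A},\quad A\in\g,
\end{equation}
where pull-backs to \(L\) are omitted from the notation. For \(\phi\in\F\), the
bundle \(\phi^*L\subset P\times L\) carries the pulled-back connection and the
\(G\)-action \((p,\ell)g=(pg,g^{-1}\ell)\). It thus defines a class
\([\phi^*L]\in\hH^2_G(P)\).

\begin{lemma}\label{lem:variation}
For every smooth path \(t\mapsto\phi_t\) in \(\F\),
\begin{equation}\label{eq:homotopy}
  [\phi_s^*L]=[\phi_0^*L]
  +\iota\Bigl(\int_0^s\omega(\dot\phi_t,T\phi_t\,\cdot\,)\,dt\Bigr).
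\end{equation}
\end{lemma}

\begin{proof}
Put \(E=\phi_0^*L\). Let \(\Phi_t:E\to L\) send \((p,\ell)\) to the parallel
transport of \(\ell\) along the curve \(t\mapsto\phi_t(p)\). This map commutes
with \(\U(1)\), and \(\Phi_t(eg)=g^{-1}\Phi_t(e)\) because \(\vartheta\) is
invariant. Hence \([\phi_t^*L]=[E,\Phi_t^*\vartheta]\). Since
\(\vartheta(\dot\Phi_t)=0\), Cartan's formula gives
\[
  \frac{d}{dt}\Phi_t^*\vartheta
  =d\bigl(\vartheta(\dot\Phi_t)\bigr)+d\vartheta(\dot\Phi_t,T\Phi_t\,\cdot\,)
  =\omega(\dot\phi_t,T\phi_t\,\cdot\,).
\]
Integrate from \(0\) to \(s\).
\end{proof}

\begin{thm}[Momentum map without a connection]\label{thm:intrinsic}
The map
\[
  \J:\F\to\hH^2_G(P),\qquad \phi\mapsto-[\phi^*L],
\]
is an equivariant momentum map for the action of \(\Aut_\mu(P)\) with respect to
the pairing~\eqref{eq:pairing}.
\end{thm}

\begin{proof}
Let \(Z\mapsto\phi_Z\) be a standard chart centered at \(\phi\). Applying
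\eqref{eq:homotopy} to the ray \(t\mapsto\phi_{tZ}\) gives
\[
  \J(\phi_Z)=\J(\phi)-\iota\bigl(a(Z)\bigr),\qquad
  a(Z)=\int_0^1\omega(\partial_t\phi_{tZ},T\phi_{tZ}\,\cdot\,)\,dt .
\]
The value of \(a(Z)\) over \(m\in M\) is a smooth function of the \(1\)-jet of
\(Z\) at \(m\). So \(a\) is smooth, and hence so is \(\J\). Differentiating
\eqref{eq:homotopy} at \(s=0\) along the same ray yields
\(\delta_\phi\J(Z)=-[\omega(Z,T\phi\,\cdot\,)]\). By \eqref{eq:pairing} and
\eqref{eq:generator},
\[
  \kappa\bigl(Y,\delta_\phi\J(Z)\bigr)
  =-\int_M\omega\bigl(Z,T\phi(Y)\bigr)\,\mu
  =-\Omega_\phi(Y^*_\phi,Z),
\]
which is \eqref{eq:momentum}. Equivariance is the identity
\((\phi\circ\psi^{-1})^*L=(\psi^{-1})^*\phi^*L\).
\end{proof}

\subsection{Momentum map for volume-preserving diffeomorphisms}

It remains to write \(\J\) in \(\Gamma\)-coordinates. The form
\(\vartheta+\pair{J}{\Gamma}\) on \(P\times L\) descends to a connection on the
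circle bundle \(P\times_GL\to P\times_GN\). As in \cite{DR}, its class is
denoted by \(h_\Gamma\), and \(\phi^*h_\Gamma\in\hH^2(M)\) is the pull-back
along the section \(\phi\). Since \(G\) acts on the second factor of \(\phi^*L\)
through \(g^{-1}\), equation \eqref{eq:prequantum} shows that
\(\rho_\theta=-J\circ\phi\) for this bundle. By Lemma~\ref{lem:descent},
\begin{equation}\label{eq:coordinates}
  [\phi^*L]\ \text{ has the \(\Gamma\)-coordinates }\
  (-J\circ\phi,\ \phi^*h_\Gamma).
\end{equation}

A \emph{lift} is a smooth homomorphism \(\chi:\Diff_\mu(M)\to\Aut_\mu(P)\) that
is a section of \(\psi\mapsto\check\psi\). It defines
\[
  \tau:\X_\mu(M)\to\gau(P),\qquad \tau(X)=\Gamma(\chi'X),
\]
the difference between \(\chi'X\) and the horizontal lift of \(X\). Let
\(\tau^*:\gau(P)^*\to\hh^2(M)\) be its adjoint. When \(\tau\) is a differential
operator, as for frame bundles, \(\tau^*\) is obtained by integration by parts.
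Its existence in general is taken for granted in \cite{DR}, and is checked in
Appendix~\ref{app:adjoint}.

\begin{thm}[Volume-preserving case {\cite{DR}}]\label{thm:volume}
Let \(P\) be a principal \(G\)-bundle over a closed manifold \((M,\mu)\), and
let \((N,\omega,J)\) be a Hamiltonian \(G\)-manifold.
\begin{enumerate}
\item[(i)] The space \(\F\) of sections of \(P\times_GN\) is a Fr\'echet
manifold with the weak symplectic form~\eqref{eq:Omega}, and \(\Aut_\mu(P)\)
acts on it symplectically.
\item[(ii)] Given a \(G\)-equivariant prequantization of \(N\) and a connection
\(\Gamma\) on \(P\), this action has the momentum map
\[
  \J_{\Aut}:\F\to\gau(P)^*\times\hH^2(M),\qquad
  \phi\mapsto(J\circ\phi,\ -\phi^*h_\Gamma).
\]
It is equivariant for the natural action~\eqref{eq:action}.
\item[(iii)] For every lift \(\chi\), the resulting symplectic action of
\(\Diff_\mu(M)\) has the momentum map
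\[
  \J_{\Diff}:\F\to\hH^2(M),\qquad
  \phi\mapsto-\phi^*h_\Gamma+\iota\bigl(\tau^*(J\circ\phi)\bigr),
\]
and \(\J_{\Diff}\) is independent of \(\Gamma\).
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is Proposition~\ref{prop:symplectic}. By \eqref{eq:coordinates}, part
(ii) is Theorem~\ref{thm:intrinsic} in \(\Gamma\)-coordinates.

For (iii), define a smooth homomorphism \(R:\hH^2_G(P)\to\hH^2(M)\) in
coordinates by \(R(\rho,h)=h+\iota(\tau^*\rho)\), so that
\(\J_{\Diff}=R\circ\J\). Its derivative is
\(R'[\alpha]=[\alpha^h]+\tau^*\alpha^v\), and \eqref{eq:pairing} gives
\(\kappa_\mu(X,R'[\alpha])=\kappa(\chi'X,[\alpha])\). Thus \(R'\) is the adjoint
of \(\chi'\), and the restriction rule applies. Moreover,
\[
  R(\pi^*h)=h,\qquad R\bigl(\iota(\alpha)\bigr)=\iota\bigl(R'[\alpha]\bigr).
\]
The adjoint of \(\chi'\) does not involve \(\Gamma\), and the images of
\(\pi^*\) and \(\iota\) generate \(\hH^2_G(P)\). Hence \(R\) is independent of
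\(\Gamma\), and so is \(R\circ\J\).
\end{proof}

\begin{remark}[Two conventions]\label{rem:reading}
The statement in \cite{DR} leaves two points implicit. First, the natural action
in (ii) must be the one that integrates the coadjoint action, so it includes the
term \(c_{\psi,\rho}\) in~\eqref{eq:action}. Second, \(J\) must be the momentum
map induced by \(L\), as in~\eqref{eq:prequantum}. If \(J\circ\phi\) is formed
with another equivariant momentum map, then \(\J_{\Aut}\) and \(\J_{\Diff}\)
change by locally constant maps. They remain momentum maps, but the independence
of \(\Gamma\) may be lost.

One example shows that both points matter. Let \(M\) be a connected surface,
\(P=M\times\U(1)\) and \(\Gamma=dz+\gamma\) with \(d\gamma\neq0\). Let \(N\) be
a point, and let \(G=\U(1)\) act on \(L=\U(1)\) by translation, so that \(J=1\).
Then \(\F\) is a point and \(\J_{\Aut}=(1,-\iota(\gamma))\). This value is not
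fixed by the untwisted action, since a non-zero exact \(2\)-form is not
invariant under all of \(\Diff_\mu(M)\). With \(J=0\) in place of \(J=1\), the
formula in (iii) gives \(-\iota(\gamma)\), which depends on \(\Gamma\).
\end{remark}

\subsection{Momentum map for symplectomorphisms}

Let \((M,\sigma)\) be a closed symplectic manifold of dimension \(2n\), and put
\(\mu=\sigma^n/n!\). Let \(\Aut_\sigma(P)\subset\Aut_\mu(P)\) consist of the
automorphisms that cover symplectomorphisms. The symplectic vector fields are
paired with \(\hh^{2n}(M)\) by
\[
  \kappa_\sigma(X,[\gamma])=\frac1{(n-1)!}\int_M\gamma\wedge(X\contr\sigma).
\]
Accordingly, \(Y\in\aut_\sigma(P)\) is paired with \((\rho,[\gamma])\) by
\(\pair{\Gamma(Y)}{\rho}_{\Ad}+\kappa_\sigma(\check Y,[\gamma])\).

Suppose that \(h_\sigma\in\hH^2(M)\) has curvature \(\sigma\). Let
\(w=h_\sigma^{n-1}\) be its power for the product \(\star\) of differential
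characters, with \(w=1\) if \(n=1\). For \(\beta\in\Omega^1(M)\) we have
\begin{equation}\label{eq:star}
  \iota(\beta)\star w=\iota(\beta\wedge\sigma^{n-1}),\qquad
  \kappa_\sigma\bigl(X,[\beta\wedge\sigma^{n-1}]\bigr)=\kappa_\mu(X,[\beta]).
\end{equation}
The second identity holds because
\(\beta\wedge(X\contr\mu)=\beta(X)\,\mu\). Since the wedge product with
\(\sigma^{n-1}\) commutes with symplectomorphisms, \eqref{eq:action} has the
analogue
\[
  \psi\cdot(\rho,k)=\bigl(\psi_*\rho,\ \check\psi_*k
  +\iota(c_{\psi,\rho}\wedge\sigma^{n-1})\bigr),
\]
an action of \(\Aut_\sigma(P)\) on \(\gau(P)^*\times\hH^{2n}(M)\).

\begin{thm}[Symplectic case]\label{thm:symplectic}
Let \(P\) be a principal \(G\)-bundle over \((M,\sigma)\), and let
\((N,\omega,J)\) be a Hamiltonian \(G\)-manifold.
\begin{enumerate}
\item[(i)] The form~\eqref{eq:Omega} is an \(\Aut_\sigma(P)\)-invariant weak
symplectic form on \(\F\).
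\item[(ii)] Given \(h_\sigma\), a \(G\)-equivariant prequantization of \(N\) and
a connection \(\Gamma\), the action of \(\Aut_\sigma(P)\) has the momentum map
\[
  \J_{\Aut}:\F\to\gau(P)^*\times\hH^{2n}(M),\qquad
  \phi\mapsto(J\circ\phi,\ -\phi^*h_\Gamma\star w).
\]
It satisfies
\begin{equation}\label{eq:defect}
  \J_{\Aut}(\psi\cdot\phi)-\psi\cdot\J_{\Aut}(\phi)
  =\bigl(0,\ \check\psi_*(\phi^*h_\Gamma)\star(\check\psi_*w-w)\bigr).
\end{equation}
In particular, it is equivariant if \(n=1\). For every \(n\), it is equivariant
under the automorphisms with \(\check\psi_*h_\sigma=h_\sigma\).
\item[(iii)] Let \(\chi:\Diff_\sigma(M)\to\Aut_\sigma(P)\) be a lift, and let
\(\tau^*:\gau(P)^*\to\hh^{2n}(M)\) be the adjoint of
\(\tau=\Gamma\circ\chi'\). The resulting symplectic action of
\(\Diff_\sigma(M)\) has the momentum map
\[
  \J_{\Diff}:\F\to\hH^{2n}(M),\qquad
  \phi\mapsto-\phi^*h_\Gamma\star w+\iota\bigl(\tau^*(J\circ\phi)\bigr),
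\]
and \(\J_{\Diff}\) is independent of \(\Gamma\).
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is Proposition~\ref{prop:symplectic}.

For (ii), put \(S(\rho,h)=(\rho,h\star w)\). By \eqref{eq:star}, this
homomorphism is smooth and its derivative is adjoint to the inclusion
\(\aut_\sigma(P)\subset\aut_\mu(P)\). So \(\J_{\Aut}=S\circ\J\) is a momentum
map. By \eqref{eq:star} and the naturality of \(\star\),
\[
  S\bigl(\psi\cdot(\rho,h)\bigr)-\psi\cdot S(\rho,h)
  =\bigl(0,\ \check\psi_*h\star(w-\check\psi_*w)\bigr).
\]
Since \(\J\) is equivariant, taking \((\rho,h)=\J(\phi)\) gives
\eqref{eq:defect}.

For (iii), put \(R(\rho,h)=h\star w+\iota(\tau^*\rho)\), so that
\(\J_{\Diff}=R\circ\J\). By \eqref{eq:pairing} and \eqref{eq:star}, the
derivative \(R'[\alpha]=[\alpha^h\wedge\sigma^{n-1}]+\tau^*\alpha^v\) is the
adjoint of \(\chi'\), so the restriction rule applies. As before, \(R\) is
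determined by \(R(\pi^*h)=h\star w\) and
\(R(\iota(\alpha))=\iota(R'[\alpha])\), neither of which involves \(\Gamma\).
\end{proof}

The defect \eqref{eq:defect} is governed by the flux
\(\check\psi_*h_\sigma-h_\sigma\), for which see \cite[\S2.3]{DJNV}. It vanishes
when \(\check\psi\) is Hamiltonian, because such a diffeomorphism lifts to the
prequantum bundle \cite{Ko}. In \cite{DR}, equivariance is asserted for all of
\(\Aut_\sigma(P)\) in every dimension. The following example shows that this
cannot be achieved by any choice of action on the target.

\begin{example}[Failure of equivariance]\label{ex:torus}
Let \(G\) be trivial and \(N=\R^2/\Z^2\), with \(\omega=du\wedge dv\) and
prequantum class \(h\). Let \(M=N\times N\), with projections
\(\phi_1,\phi_2\in\F\), and take
\[
  \sigma=du_1\wedge dv_1+du_2\wedge dv_2,\qquad
  h_\sigma=\phi_1^*h+\phi_2^*h .
\]
Since \(h\star h\in\hH^4(N)=0\) and \(\star\) is commutative in even degrees,
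\[
  \J_{\Aut}(\phi_1)=-\phi_1^*h\star\phi_2^*h=\J_{\Aut}(\phi_2).
\]
Let \(\psi\) be the translation of \(u_2\) by \(t\notin\Z\). It fixes
\(\phi_1\). On the other hand, \eqref{eq:homotopy} gives
\((\psi\cdot\phi_2)^*h=\phi_2^*h-\iota(t\,dv_2)\), so that
\[
  \J_{\Aut}(\psi\cdot\phi_2)-\J_{\Aut}(\psi\cdot\phi_1)
  =\iota(t\,du_1\wedge dv_1\wedge dv_2)\neq0 .
\]
Thus \(\psi\) separates two points with the same momentum, which is impossible
for an equivariant map.
\end{example}

\appendix

\section{Notation and Standard Facts}\label{app:conv}

We identify \(\U(1)\) with \(\R/\Z\), so connections on circle bundles are real
\(1\)-forms. The generator of a left or right action associated with \(A\) is
denoted by \(A^*\). A Hamiltonian \(G\)-manifold has an equivariant momentum map
with \(A^*\contr\omega+d\pair{J}{A}=0\). Smoothness in infinite dimensions is
meant in the locally convex sense. We use the following facts for a closed
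manifold \(M\).

\paragraph*{Spaces of sections \cite[\S I.4.1 and \S II.2.2]{Ha}.}
The sections of a fiber bundle over \(M\) form a Fr\'echet manifold. A
\emph{standard chart} \(Z\mapsto\phi_Z\) centered at \(\phi\) comes from a
fiber-preserving diffeomorphism from the vertical tangent bundle \(V\) along
\(\phi\) onto a neighborhood of the image of \(\phi\). It satisfies
\(\phi_0=\phi\) and \(\partial_t|_{0}\,\phi_{tZ}=Z\). A map between spaces of
sections is smooth if its value at each point is a smooth function of a finite
jet at that point.

\paragraph*{Differential characters \cite{CS,BB}, \cite[Appendix~A]{BSS}.}
The group \(\hH^k(M)\) is an Abelian Fr\'echet Lie group with Lie algebra
\(\hh^k(M)\). The homomorphism \(\iota\) is its exponential map and is a local
diffeomorphism. One has \(\iota(\beta)=0\) exactly when \(\beta\) is closed with
integral periods, and \(\hH^k(M)=0\) for \(k>\dim M+1\). The group \(\hH^2(M)\)
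consists of the isomorphism classes of circle bundles with connection, and
\(\iota(\beta)\) is the trivial bundle with connection \(dz+\beta\). The product
\(\star\) is bilinear, associative, graded commutative and natural under
pull-back. It multiplies curvatures and satisfies
\(\iota(\beta)\star h=\iota(\beta\wedge\operatorname{curv}h)\).

\paragraph*{Pairings.}
For \(\nu=\mu\) or \(\nu=\sigma\), the map \(X\mapsto X\contr\nu\) identifies the
space \(\X_\nu(M)\) of vector fields preserving \(\nu\) with the closed forms of
degree \(\deg\nu-1\). Up to a constant factor, \(\kappa_\nu\) is the integral of
the wedge product. It is non-degenerate by Poincar\'e duality.

\section{Existence of the Adjoint}\label{app:adjoint}

This supplement shows that part (iii) of Theorems~\ref{thm:volume}
and~\ref{thm:symplectic} makes sense for every lift. It is used for nothing
else.

\begin{prop}
Let \(\nu=\mu\) or \(\nu=\sigma\). For every lift
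\(\chi:\Diff_\nu(M)\to\Aut_\nu(P)\), the adjoint \(\tau^*\) exists and is
continuous.
\end{prop}

\begin{proof}
If \(\dim M\le1\), then \(\X_\nu(M)\) is finite-dimensional and the claim is
clear. Let \(\dim M\ge2\). For \(\alpha\in\Omega^1(P)^G\), consider the
functional \(X\contr\nu\mapsto\kappa(\chi'X,[\alpha])\) on closed forms. As
\(\chi'\) is continuous, it is bounded in a \(C^s\)-norm with \(s\) independent
of \(\alpha\). By the Hahn--Banach theorem it extends to a current \(u_\alpha\)
of order at most \(s\).

Since \(\chi'\) preserves brackets and \(\kappa\) is invariant, the currents
\(\mathcal L_Xu_\alpha\) and \(u_{\mathcal L_{\chi'X}\alpha}\) agree on closed
forms for every \(X\in\X_\nu(M)\). Hence
\[
  \mathcal L_X\,du_\alpha=du_{\mathcal L_{\chi'X}\alpha}.
\]
All iterated Lie derivatives of \(du_\alpha\) along \(\X_\nu(M)\) therefore have
order at most \(s+1\).

Near any point, choose coordinates in which \(\nu\) has constant coefficients.
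Cutting off a primitive of \(\partial_i\contr\nu\) shows that each
\(\partial_i\) agrees locally with an element of \(\X_\nu(M)\). So all partial
derivatives of \(du_\alpha\) lie locally in one fixed Sobolev space, and
\(du_\alpha\) is smooth. Currents and smooth forms have the same cohomology
\cite{dR}, so \(u_\alpha\) is the sum of a smooth form and an exact current. The
latter vanishes on closed forms. Taking \(\alpha=\pair{\rho}{\Gamma}\), we
conclude that \(X\mapsto\pair{\tau X}{\rho}_{\Ad}\) is represented by a smooth
form, whose class is \(\tau^*\rho\). Finally, the graph of \(\tau^*\) is closed
because the pairings are continuous and non-degenerate. The closed graph theorem
gives continuity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R. Bott, \emph{The Yang--Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983),
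523--615.

\bibitem{BB} C. B\"ar and C. Becker, \emph{Differential Characters}, Lecture
Notes in Math. 2112, Springer, 2014.

\bibitem{BSS} C. Becker, A. Schenkel and R.~J. Szabo, \emph{Differential
cohomology and locally covariant quantum field theory}, arXiv:1406.1514.

\bibitem{CS} J. Cheeger and J. Simons, \emph{Differential characters and
geometric invariants}, in: Geometry and Topology, Lecture Notes in Math. 1167,
Springer, 1985, 50--80.

\bibitem{dR} G. de Rham, \emph{Differentiable Manifolds: Forms, Currents,
Harmonic Forms}, Springer, 1984.

\bibitem{DJNV} T. Diez, B. Janssens, K.-H. Neeb and C. Vizman, \emph{Induced
differential characters on nonlinear Gra{\ss}mannians}, arXiv:2009.02556.

\bibitem{DR} T. Diez and T.~S. Ratiu, \emph{Group-valued momentum maps for
actions of automorphism groups}, arXiv:2002.01273.

\bibitem{Do97} S.~K. Donaldson, \emph{Remarks on gauge theory, complex geometry
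and 4-manifold topology}, in: Fields Medallists' Lectures, World Scientific,
1997, 384--403.

\bibitem{Do99} S.~K. Donaldson, \emph{Moment maps and diffeomorphisms}, Asian J.
Math. \textbf{3} (1999), 1--15.

\bibitem{Do03} S.~K. Donaldson, \emph{Moment maps in differential geometry}, in:
Surveys in Differential Geometry VIII, International Press, 2003, 171--189.

\bibitem{Fu} A. Fujiki, \emph{Moduli space of polarized algebraic manifolds and
K\"ahler metrics}, Sugaku Expositions \textbf{5} (1992), 173--191.

\bibitem{GTV} F. Gay-Balmaz, C. Tronci and C. Vizman, \emph{Geometric dynamics
on the automorphism group of principal bundles: geodesic flows, dual pairs and
chromomorphism groups}, arXiv:1006.0650.

\bibitem{GV} F. Gay-Balmaz and C. Vizman, \emph{Dual pairs in fluid dynamics},
arXiv:1007.1347.

\bibitem{Go} K. Gomi, \emph{Relationship between equivariant gerbes and gerbes
over the quotient space}, arXiv:math/0308032.

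\bibitem{Ha} R.~S. Hamilton, \emph{The inverse function theorem of Nash and
Moser}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 65--222.

\bibitem{KMV} B. Khesin, K. Modin and C. Vizman, \emph{Generalized
Marsden--Weinstein symplectic structures}, arXiv:2610.01401.

\bibitem{Ko} B. Kostant, \emph{Quantization and unitary representations}, in:
Lectures in Modern Analysis and Applications III, Lecture Notes in Math. 170,
Springer, 1970, 87--208.

\bibitem{LM} E. Lerman and A. Malkin, \emph{Equivariant differential characters
and symplectic reduction}, arXiv:0807.0058.

\bibitem{MW} J.~E. Marsden and A. Weinstein, \emph{Coadjoint orbits, vortices,
and Clebsch variables for incompressible fluids}, Physica D \textbf{7} (1983),
305--323.

\bibitem{Tr} S. Trautwein, \emph{The hyperk\"ahler metric on the almost-Fuchsian
moduli space}, arXiv:1809.00869.

\end{thebibliography}

\end{document}
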